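\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sb}{\Sigma_{\mathrm{bulk}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Edge spectra at irrational angles]
{On the edge spectra of periodic lattice operators cut at an irrational angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
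We show that, if a real periodic finite range operator on $\Z^2$ is restricted to a half-plane of irrational slope, then the spectrum created in the bulk gaps has zero Lebesgue measure. The same holds for sharp interfaces between periodic potentials and for straight wires of non-resonant width. No arithmetic condition on the slope and no small parameter are needed. This is opposite to the continuum case, where an irrational cut is known to fill the gaps. The proof adapts an idea of Kachkovskiy, Parnovski, and Shterenberg: a discontinuity of the potential generates a family of rank one perturbations, and localization for that family forces the spectrum to be thin.
\end{abstract}
\maketitle

\section{Introduction and statements of the results}

\subsection{Motivation and main results}
Let $H=\Delta+V$ be a discrete Schr\"odinger operator on $\ell^2(\Z^2)$, where $V$ is real and invariant under a subgroup of finite index. Denote by $H_\Lambda$ its Dirichlet restriction to the half-plane
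$$
\Lambda=\{n\in\Z^2\colon n_2\ge\alpha n_1+t\}.
$$
The set $\sigma(H_\Lambda)\setminus\sigma(H)$ is called the {\it edge spectrum}. For rational $\alpha$, the operator $H_\Lambda$ is periodic along the boundary and the edge spectrum consists of Floquet bands. The study of such surface states goes back to \cite{DS}.

For irrational $\alpha$, no translation symmetry remains. The problem of describing edge states along irrational edges was raised for honeycomb structures in \cite{FLW} and, in the lattice setting, in \cite{FFW}. The general results known to us assert that the edge spectrum is large. In the continuum, Gontier \cite{Gontier}, following Hempel and Kohlmann \cite{HK}, proved that an irrational cut fills all gaps between the bulk bands. On the lattice, a gap with non-zero Chern number is filled whatever the slope is; see, for example, \cite{DZ}. Neither result applies to real lattice operators such as $H_\Lambda$. We show that they behave in the opposite way.

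\begin{thm}\label{th_small}
For every real periodic $V$, every $\alpha\in\R\setminus\Q$, and every $t\in\R$, the set $\sigma(H_\Lambda)\setminus\sigma(H)$ has zero Lebesgue measure. In particular, it contains no intervals and carries no absolutely continuous spectrum.
\end{thm}

We now describe the general setting. Let $X=\Z^2+F$, where $F\subset[0,1)^2$ is finite. Let $H$ be an operator on $\ell^2(X)$ whose matrix is real, symmetric, and $\Z^2$-periodic, and suppose that $H(x,x')=0$ for $|x-x'|>r$, where $r\ge1$. For $\alpha\in\R\setminus\Q$, put
$$
h(x):=x_2-\alpha x_1 .
$$
To each $x\in X$ we assign a {\it profile} $f_x\colon\R\to\R\cup\{\infty\}$ that depends only on $x$ mod $\Z^2$. Each profile is a right-continuous step function with finitely many discontinuities, it vanishes near $+\infty$, and the set $\{f_x=\infty\}$ is either empty or of the form $(-\infty,s)$. We consider the family
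\begin{equation}\label{eq_Ht}
H_t:=H+V_t,\qquad V_t(x):=f_x(h(x)-t),\qquad t\in\R .
\end{equation}
An infinite value of the potential means a Dirichlet condition, so that $H_t$ acts on $\ell^2(X_t)$ with $X_t:=\{V_t\ne\infty\}$. The pointwise limits of the potentials define operators $H_{t+0}$, $H_{-\infty}=H$, and $H_{+\infty}$. The last two are periodic and describe the media on the two sides of the edge. Let
$$
\Sb:=\sigma(H_{-\infty})\cup\sigma(H_{+\infty}),\qquad
\Sigma:=\bigcup_{t\in\R}\bigl(\sigma(H_t)\cup\sigma(H_{t+0})\bigr).
$$

\begin{defn}\label{def_jumps}
A {\it jump} is a pair $j=(y,s)$, where $y\in X$ and $s$ is a discontinuity of $f_y$. We write
$$
y_j:=y,\qquad h_j:=h(y)-s,\qquad w_j:=f_y(s-0)-f_y(s)\in(\R\setminus\{0\})\cup\{\infty\},
$$
and denote the set of all jumps by $\J$. The family \eqref{eq_Ht} has {\it simple jumps} if the numbers $h_j$, $j\in\J$, are pairwise distinct.
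\end{defn}

\begin{thm}\label{th_main}
If the family \eqref{eq_Ht} has simple jumps, then $\Sigma\setminus\Sb$ has zero Lebesgue measure.
\end{thm}

\begin{rem}\label{rem_examples}
If $X\subset\Q^2$, then $h$ is injective on $X$. This gives the following examples, for every irrational $\alpha$.
\begin{enumerate}
\item {\it Half-planes.} Take $f_x=\infty$ on $(-\infty,0)$ and $f_x=0$ on $[0,+\infty)$. After a rescaling of $\Z^2$, we obtain Theorem \ref{th_small}, with $\Delta$ replaced by any real periodic hopping of finite range.
\item {\it Domain walls.} Take $f_x=W(x)\one_{(-\infty,0)}$, with $W$ periodic. For instance, let $H$ be the adjacency operator of the honeycomb lattice plus a potential equal to $\pm m$ on the two sublattices, and let this potential change sign across the wall. The bulk gap is $(-m,m)$. If $a,b$ are neighbors on opposite sides of the wall, then $\|H_tu\|^2=m^2-2m+3$ for one of the vectors $u=(\delta_a\pm\delta_b)/\sqrt2$. Thus, for $m>3/2$, the spectrum in the gap is a non-empty null set.
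\item {\it Wires.} Take $H=\Delta$ on $\Z^2$ and $f_x=-\lambda\one_{[0,\beta)}$, with $\beta\notin\Z+\alpha\Z$. Then the guided spectrum $\sigma(H_t)\setminus[-4,4]$ has zero measure, however wide the wire is.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem_necessary}
The assumption that $H$ is real cannot be dropped, as Chern insulators show. Simplicity of the jumps cannot be dropped either. If $H_c$ is a Chern insulator, then an on-site unitary transformation turns $H_c\oplus\overline{H_c}$ into a real operator on two copies of the lattice. If the two copies of each site are removed at the same value of $t$, the gap is still filled.
\end{rem}

The theorem also shows that the edge bands of rational edges become thin as the slope approaches an irrational number. For $\alpha'\in\R$, let $H_t^{\alpha'}$ be the operator \eqref{eq_Ht} with $\alpha$ replaced by $\alpha'$.

\begin{cor}\label{cor_rational}
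Under the assumptions of Theorem $\ref{th_main}$,
$$
\lim_{\alpha'\to\alpha}\ \sup_{t\in\R}\bigl|\sigma(H_t^{\alpha'})\setminus\Sb\bigr|=0 .
$$
\end{cor}

The shape of an irrational edge is a Sturmian sequence. The closest earlier results are therefore the zero measure theorems for Sturmian and related Schr\"odinger operators on $\Z$ \cite{Suto,BIST,DL}, recently extended to aperiodic metric graphs in \cite{BS}. They rely on $2\times2$ transfer matrices and on Kotani theory \cite{Kotani}. A half-plane has infinitely many channels, and we use neither of these tools. We do not determine whether the edge spectrum is point or singular continuous, and we make no claims about energies in $\Sb$. In particular, we say nothing about the gapless model of \cite{FFW}.

\subsection{Rank one families and absence of spectrum}
Let $P_y$ be the projection onto $\delta_y$. Then
$$
H_t=H+\sum_{j\colon h_j<t}w_jP_{y_j},
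$$
and, if the jumps are simple,
\begin{equation}\label{eq_rank_one}
H_{h_j+0}=H_{h_j}+w_jP_{y_j}.
\end{equation}
Thus the two one-sided limits at a jump belong to a single rank one family $H_{h_j}+wP_{y_j}$.

Such families are the key to the work of Kachkovskiy, Parnovski, and Shterenberg \cite{KPS} on one-dimensional quasiperiodic operators with discontinuous monotone potentials; see \cite{JS,KPS2} for later developments. In their setting, localization persists along the rank one family that interpolates the discontinuity. By the theorem of Gordon \cite{Gordon} and del Rio--Makarov--Simon \cite{dRMS}, this rules out intervals in the spectrum. We follow the same plan. For an edge, the implication from localization to gaps holds at each individual energy.

\begin{thm}\label{th_abstract}
Suppose that the family \eqref{eq_Ht} has simple jumps, and let $E\in\R\setminus\sigma(H)$. Assume that for every $j\in\J$ there is $w\in\R\setminus\{0,w_j\}$ such that $E$ is an eigenvalue of $H_{h_j}+wP_{y_j}$, with an eigenfunction $\varphi\in\ell^1$ satisfying $\varphi(y_j)\neq0$. Then $E\notin\Sigma$.
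\end{thm}

In place of \cite{Gordon,dRMS}, the proof uses a triangular factorization with respect to the ordering of the jumps. This device goes back to Helson and Lowdenslager \cite{HL}; see also \cite{BKS}.

In \cite{KPS}, localization was available from earlier work. Here it has to be proved, and this is the main part of the paper. Up to a constant, the eigenfunction $\varphi$ is the Green's function of $H_{h_j}$ with source at $y_j$. By Baire's theorem, there is a parameter $\tau$ at which the Green's function at real energies is stable under small changes of $t$. These changes include rank one perturbations at distant sites. Stability under them forces $\varphi$ to be small at distant places where the edge resembles that of $H_\tau$. Hence $\varphi$ carries no current and is real. A second rank one perturbation then shows that $\varphi$ contracts from each such place to the next.

\subsection{Structure of the paper}
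In Section 2, we prove a version of Theorem \ref{th_abstract} for approximate eigenfunctions. In Section 3, we collect bounds on the boundary values of Green's functions and construct the point $\tau$. In Section 4, we establish the decay of $\varphi$ and deduce Theorem \ref{th_main} and Corollary \ref{cor_rational}. From now on, the jumps are assumed to be simple, and $1/\infty=0$.

\section{Absence of spectrum from localization}

The group $\Z^2$ acts freely on $\J$ with finitely many orbits. Fix a set $\J_0$ of representatives. For $n\in\Z^2$ we have
\begin{equation}\label{eq_covariance}
h_{j+n}=h_j+h(n),\qquad V_t(x+n)=V_{t-h(n)}(x).
\end{equation}
Functions on $X_t$ are always extended to $X$ by zero. We write $\|\cdot\|_1$ for the $\ell^1$-norm, and $\|\cdot\|$ for the $\ell^2$-norm and the operator norm.

\begin{prop}\label{prop_approx}
Let $E\in\R\setminus\sigma(H)$, and let $g_j\in\R\setminus\{-1/w_j\}$ for $j\in\J_0$. Suppose that there are real $\varphi_j^{(n)}\in\ell^1(X_{h_j})$ such that
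$$
(H_{h_j}-E)\varphi_j^{(n)}=\delta_{y_j}+\rho_j^{(n)},\qquad\varphi_j^{(n)}(y_j)=g_j .
$$
Put $A_n:=1+\max_j\|\varphi_j^{(n)}\|_1$ and $\ep_n:=\max_j\|\rho_j^{(n)}\|_1$. If $A_n^3\ep_n\to0$, then $E\notin\Sigma$.
\end{prop}

Theorem \ref{th_abstract} is the case $\rho_j^{(n)}=0$: normalize the eigenfunction by $\varphi(y_j)=-1/w$ and take its real part.

\begin{proof}
{\it Step 1: reduction to a Toeplitz operator.} Let $B:=(H-E)^{-1}$. By the Combes--Thomas estimate, $B$ is bounded on $\ell^1$. Define $\Gamma\colon\ell^2(\J)\to\ell^2(X)$ by $\Gamma\delta_j=\delta_{y_j}$, and let
$$
K:=\operatorname{diag}(1/w_j)+\Gamma^*B\Gamma .
$$
This is a bounded, real, symmetric, periodic operator on $\ell^2(\J)$. Fix $t$, and let $P$ be the coordinate projection onto $\{j\colon h_j<t\}$. We claim that $E\notin\sigma(H_t)$ if $PKP$ is invertible on $\ran P$.

Indeed, given $u\in\ell^2(X_t)$, put $a:=(PKP)^{-1}P\Gamma^*Bu$ and $\psi:=B(u-\Gamma a)$. Then $\psi(y_j)=a(j)/w_j$ whenever $h_j<t$. Hence $\psi$ vanishes outside $X_t$, and on $X_t$ we have $(H-E)\psi=u-V_t\psi$. So the self-adjoint operator $H_t-E$ is surjective, and therefore invertible.

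It remains to invert $PKP$. For $H_{t+0}$, the whole argument is the same with $\{h_j\le t\}$ in place of $\{h_j<t\}$.

\smallskip
{\it Step 2: a triangular operator.} Take $n$ large and omit it from the notation. The constants $C$ below do not depend on $n$. Extend $\varphi_j,\rho_j,g_j$ to all $j\in\J$ by translation. Call an operator $T$ on $\ell^2(\J)$ {\it lowering} if $T(i,j)=0$ for $h_i>h_j$. Lowering operators preserve $\ran P$. Define a periodic lowering operator $\Phi$ by $\Phi(j,j):=1$ and, for $h_i<h_j$,
$$
\Phi(i,j):=\begin{cases}-w_i\varphi_j(y_i),&w_i\ne\infty;\\ ((H-E)\varphi_j)(y_i),&w_i=\infty.\end{cases}
$$
Each site has at most one infinite jump, and this jump has the largest value of $h_i$ among the jumps at that site. Checking the sites inside and outside $X_{h_j}$ separately, we find that
$$
(H-E)\varphi_j=\Gamma\Phi\delta_j+\rho_j\quad\text{on }X.
$$
Therefore, for $h_i\le h_j$,
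$$
(K\Phi)(i,j)=\frac{\Phi(i,j)}{w_i}+\varphi_j(y_i)-(B\rho_j)(y_i)
=\Bigl(g_j+\frac1{w_j}\Bigr)\delta_{ij}-(B\rho_j)(y_i).
$$
In other words,
\begin{equation}\label{eq_KPhi}
K\Phi=D+U+S,
\end{equation}
where $D:=\operatorname{diag}(g_j+1/w_j)$ is invertible and independent of $n$, the entries $U(i,j)$ vanish for $h_i\le h_j$, and $S(i,j):=-\one_{\{h_i\le h_j\}}(B\rho_j)(y_i)$.

For a periodic operator $T$, let $\|T\|_W:=\sum_{j\in\J_0}\sum_{i\in\J}|T(i,j)|$. This norm is submultiplicative, is invariant under transposition, and dominates the operator norm. We have $\|\Phi\|_W\le CA$ and $\|S\|_W\le C\ep$. By \eqref{eq_KPhi}, $\|U\|\le CA$.

\smallskip
{\it Step 3: factorization.} Let $T:=\Phi^*K\Phi$. Since the numbers $h_j$ are distinct, the entries of $\Phi^*(D+U)$ with $h_i\le h_j$ coincide with those of $D$. Hence the entries of $T-D$ with $h_i\le h_j$ coincide with those of $\Phi^*S$. Since $T-D$ is symmetric,
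\begin{equation}\label{eq_T}
\|T-D\|\le2\|\Phi^*S\|_W\le CA\ep .
\end{equation}
Thus $T$ is invertible, and $T^{-1}\Phi^*K$ is a left inverse of $\Phi$. The Fourier transform turns $\Phi$ into multiplication by a continuous square matrix function on the two-torus, so this left inverse is a two-sided inverse. By \eqref{eq_KPhi} and \eqref{eq_T},
$$
\Phi^{-1}=T^{-1}(D+U^*+S^*),\qquad\|\Phi^{-1}-\Psi\|\le CA^2\ep,\quad\text{where }\Psi:=D^{-1}(D+U^*).
$$
It follows that $\Phi\Psi$ and $\Psi\Phi$ differ from the identity by at most $CA^3\ep<1$. Both $\Phi$ and $\Psi$ are lowering, so the restriction $\Phi_P$ of $\Phi$ to $\ran P$ is invertible. Finally,
$$
\Phi_P^*\,(PKP)\,\Phi_P=PTP\quad\text{on }\ran P,
$$
and the right hand side is invertible by \eqref{eq_T}. Hence so is $PKP$.
\end{proof}

\section{Green's functions at real energies}

Fix a compact interval $I\subset\R\setminus\Sb$. Convergence in measure always refers to Lebesgue measure on $I$. A sequence of functions $a_n$ on $I$ is {\it tight} if $\sup_n|\{|a_n|>s\}|\to0$ as $s\to\infty$. Multiplication by a tight sequence preserves convergence to zero in measure. The constants $C,\gamma>0$ depend only on the family \eqref{eq_Ht} and on $I$, and may change from line to line.

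\subsection{Boundary values and a priori bounds}
For $\im z>0$, let $G_t(z):=(H_t-z)^{-1}$, extended by zero to $\ell^2(X)$ as in \cite{KPS}. Define $G_{t+0}(z)$ in the same way. Since $H$ is real,
\begin{equation}\label{eq_symmetry}
G_t(x,x';z)=G_t(x',x;z).
\end{equation}
In particular, the non-negative operator $\im G_t(z)$ is the entrywise imaginary part of $G_t(z)$. The potentials take finitely many values, so their pointwise convergence implies strong convergence of the resolvents. By \eqref{eq_rank_one} and \eqref{eq_symmetry}, for $t=h_j$ and $y=y_j$,
\begin{equation}\label{eq_krein}
G_t(x,y)^2=\bigl(G_t(y,y)+1/w_j\bigr)\bigl(G_t(x,x)-G_{t+0}(x,x)\bigr).
\end{equation}
This includes the case $w_j=\infty$.

For a function $F$ in the upper half-plane, let $F^\sharp(E):=\sup_{0<\eta\le1}|F(E+i\eta)|$. We use the following classical facts \cite[Chapters I--III]{Garnett}. If $F$ is the Borel transform of a finite measure $\mu$, then $F(E):=F(E+i0)$ exists almost everywhere and $|\{F^\sharp>s\}|\le C\|\mu\|/s$. If $\mu\ne0$, then $F(E)$ is not constant on any set of positive measure. In particular,
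\begin{equation}\label{eq_kolmogorov}
\int_IG_t^\sharp(x,x';E)^{1/2}\,dE\le C.
\end{equation}

Choose $s_0$ such that all discontinuities of the profiles lie in $(-s_0,s_0)$. Let $\kappa_\pm$ be the indicator function of the set $\{\pm(t-h)>s_0\}$, on which $V_t$ agrees with the potential of $H_{\pm\infty}$. We split $G_t$ into a bulk part and an edge part:
$$
G_t=B_t+R_t,\qquad B_t(z):=\sum_\pm\kappa_\pm(H_{\pm\infty}-z)^{-1}\kappa_\pm .
$$
Let $d_t(x):=|h(x)-t|$.

\begin{lem}\label{lem_apriori}
The operator $B_t(z)$ is norm continuous in $z\in I+i[0,1]$, and
\begin{equation}\label{eq_apriori}
|B_t(x,x';z)|\le Ce^{-\gamma|x-x'|},\qquad
\int_IR_t^\sharp(x,x';E)^{1/2}\,dE\le Ce^{-\gamma(d_t(x)+d_t(x'))}.
\end{equation}
\end{lem}
\begin{proof}
The claims about $B_t$ follow from $I\cap\Sb=\varnothing$ and the Combes--Thomas estimate. The geometric resolvent identity gives
$$
\kappa_\pm R_t=\kappa_\pm(H_{\pm\infty}-z)^{-1}[H,\kappa_\pm]G_t,
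$$
and $[H,\kappa_\pm]$ is supported in $\{d_t\le C\}$. Using the Combes--Thomas estimate, subadditivity of the square root, and \eqref{eq_kolmogorov}, we bound the integral in \eqref{eq_apriori} by $Ce^{-\gamma d_t(x)}$ if $d_t(x)>s_0$. For $d_t(x)\le s_0$, this bound is \eqref{eq_kolmogorov}. By \eqref{eq_symmetry}, the same bound holds with $x'$ in place of $x$. Take the geometric mean of the two.
\end{proof}

For $m\in\Z$, let $\chi_m$ be the indicator function of $\{x_1\ge m\}$, and define the {\it cut}
$$
\mathcal C_m:=\{x\in X\colon|x_1-m|\le r\}.
$$
The matrix of $[H,\chi_m]$ is supported in $\mathcal C_m\times\mathcal C_m$. For an operator $T$, write $T^{m',m}:=\one_{\mathcal C_{m'}}T\one_{\mathcal C_m}$.

For each $k$, a cut contains at most $C$ sites with $k\le d_t(x)<k+1$. Hence, by \eqref{eq_apriori}, for all $t,m,m'$ and all $L\ge0$,
\begin{equation}\label{eq_tails}
\|B_t^{m',m}\|\le Ce^{-\gamma|m-m'|},\qquad
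\int_I\sum_{\substack{x\in\mathcal C_{m'},\ x'\in\mathcal C_m\\ d_t(x)+d_t(x')\ge L}}R_t^\sharp(x,x';E)^{1/2}\,dE\le Ce^{-\gamma L}.
\end{equation}
The norm of a matrix with entries $a_k$ is at most $\sum|a_k|\le(\sum|a_k|^{1/2})^2$. By dominated convergence, for almost every $E\in I$ the blocks $G_t^{m',m}(E+i\eta)$ converge in norm as $\eta\to0$. Their limits satisfy
\begin{equation}\label{eq_blocks}
\int_I\|G_t^{m',m}(E)\|^{1/2}\,dE\le C,\qquad
\int_I\sum_{x\in\mathcal C_m}|G_t(x,x';E)|^{1/2}\,dE\le C\quad(x'\in X).
\end{equation}
Also, \eqref{eq_tails} shows that the field of a distant source is concentrated near the edge. Namely, let $t_n$ be bounded, and let the first coordinates of $x_n\in X$ tend to infinity in absolute value. Let $Q_L$ be the coordinate projection onto the finite set $\{x\in\mathcal C_0\colon|x_2|\le L\}$. Then
\begin{equation}\label{eq_compact}
\lim_{L\to\infty}\limsup_{n\to\infty}\int_I\bigl\|(1-Q_L)\one_{\mathcal C_0}G_{t_n}(\cdot,x_n;E)\bigr\|^{1/2}\,dE=0.
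\end{equation}

\subsection{A point of stability}
If uniformly bounded analytic functions converge pointwise in the upper half-plane, then their boundary values converge weakly in $L^2(I)$. This holds because the Poisson kernels span a dense subspace of $L^1(\R)$. The use of this weak continuity to study absolutely continuous spectra is in the spirit of \cite{BP,Remling}. At generic parameters, it improves to strong continuity.

\begin{lem}\label{lem_stable}
There exists $\tau\in\R\setminus\{h_j\colon j\in\J\}$ such that, for all $x,x'\in X$, both $G_t(x,x';E)$ and $G_{t+0}(x,x';E)$ converge to $G_\tau(x,x';E)$ in measure as $t\to\tau$.
\end{lem}
\begin{proof}
Fix $v=\delta_x+\delta_{x'}$, where $x=x'$ is allowed. Let $F_t:=\langle v,G_tv\rangle$, and let $\Theta_t\in L^2(I)$ be the boundary value of $(F_t-i)/(F_t+i)$. Define $\Theta_{t+0}$ similarly. Call $t$ {\it regular} if it is not one of the countably many numbers $h_j$. The map $t\mapsto\Theta_t$ is weakly continuous at regular points. For every $t$, both $\Theta_t$ and $\Theta_{t+0}$ are weak limits of $\Theta_{t'}$ along sequences of regular points $t'\to t$.

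Let $\{\theta_k\}$ be dense in $L^2(I)$, and let $\ep>0$. The sets $Y_k:=\{t\colon\|\Theta_t-\theta_k\|_{L^2}\le\ep\}$ cover $\R$. By Baire's theorem, the union of the interiors $O_k$ of their closures is open and dense. Closed balls in $L^2(I)$ are weakly closed. Hence $\|\Theta_t-\theta_k\|_{L^2}\le\ep$ for all regular $t\in O_k$. For the same reason, this bound then holds for $\Theta_t$ and $\Theta_{t+0}$ at all $t\in O_k$.

Intersect these open dense sets over $\ep=1,1/2,1/3,\dots$ and over all $v$, and choose a regular point $\tau$ in the intersection. Then $\Theta_t$ and $\Theta_{t+0}$ tend to $\Theta_\tau$ in $L^2(I)$ as $t\to\tau$. Since $F_\tau$ is finite almost everywhere, $F_t$ and $F_{t+0}$ tend to $F_\tau$ in measure. The claim follows by polarization and \eqref{eq_symmetry}.
\end{proof}

We fix such a $\tau$ for the rest of the paper.

\section{Localization for the rank one families}

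Fix a jump $j$. For almost every $E\in I$, define
$$
\varphi(x):=G_{h_j}(x,y_j;E),\qquad g:=\varphi(y_j),\qquad N_m:=\|\one_{\mathcal C_m}\varphi\|.
$$
Then $g\neq-1/w_j$ almost everywhere, and $(H_{h_j}-E)\varphi=\delta_{y_j}$ pointwise on $X_{h_j}$. By \eqref{eq_blocks}, $\varphi$ is summable on every cut. Suppose that $m'<m$ lie on opposite sides of the first coordinate of $y_j$, and let $\chi:=\chi_{m'}-\chi_m$. Then $\chi\varphi\in\ell^1$ and
\begin{equation}\label{eq_truncation}
(H_{h_j}-E)\chi\varphi=\delta_{y_j}+\rho,\qquad\rho:=\one_{X_{h_j}}[H,\chi]\varphi .
\end{equation}
The vector $\rho$ is supported in $\mathcal C_{m'}\cup\mathcal C_m$ and depends only on the values of $\varphi$ there.

\subsection{Absence of current}
The idea that a discontinuity obstructs propagation is familiar from \cite{Kotani,DK}. In our setting, it takes the following form.

\begin{lem}\label{lem_real}
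For almost every $E\in I$, the function $\varphi$ is real.
\end{lem}
\begin{proof}
Since $\alpha$ is irrational, there are $n^{(k)}\in\Z^2$, with first coordinates $m_k\to+\infty$, such that $t_k:=h_j-h(n^{(k)})\to\tau$. By \eqref{eq_covariance} and \eqref{eq_krein}, for each fixed $x\in\mathcal C_0$,
$$
\varphi(x+n^{(k)})^2=G_{t_k}(x,y_j-n^{(k)})^2=(g+1/w_j)\bigl(G_{t_k}(x,x)-G_{t_k+0}(x,x)\bigr).
$$
By Lemma \ref{lem_stable}, the right hand side tends to zero in measure. Together with \eqref{eq_compact}, this gives $N_{m_k}\to0$ in measure. In the same way, $N_{m_k'}\to0$ in measure for some $m_k'\to-\infty$.

Take the inner product of \eqref{eq_truncation} with $\chi\varphi$. The left hand side is real, so
$$
|\im g|\le C(N_{m_k'}+N_{m_k})^2 .
$$
Hence $\im G_{h_j}(y_j,y_j;E)=0$ almost everywhere. The matrix $\im G_{h_j}(x,x';E)$ is positive semidefinite, so its entire column with index $y_j$ vanishes.
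\end{proof}

\subsection{Contraction between the cuts}
Let $\Pi_t(E)$ be the orthogonal projection of $\ell^2(\mathcal C_0)$ onto the kernel of $\im G_t^{0,0}(E)$. It is real and measurable in $E$, being the strong limit of $\delta(\im G_t^{0,0}(E)+\delta)^{-1}$ as $\delta\to0$. Its range consists of the sources on the cut that do not radiate. For $\ell\in\Z$, let
$$
q(t,\ell;E):=\bigl\|G_t^{\ell,0}(E)\,\Pi_t(E)\bigr\| .
$$

\begin{lem}\label{lem_contraction}
We have $\int_Iq(t,\ell;E)^{1/4}\,dE\to0$ as $t\to\tau$ and $|\ell|\to\infty$.
\end{lem}
\begin{proof}
Let $t_n\to\tau$ and $|\ell_n|\to\infty$. By \eqref{eq_blocks}, the functions $q(t_n,\ell_n)^{1/4}$ are bounded in $L^2(I)$, so it suffices to prove convergence in measure. By \eqref{eq_tails}, we may discard the bulk part of $G_{t_n}^{\ell_n,0}$, as well as the rows of its edge part with $d_{t_n}(x)\ge L$ for a large $L$. A bounded number of rows remains. It is therefore enough to prove that, for any $x_n\in\mathcal C_{\ell_n}\cap X_{t_n}$,
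\begin{equation}\label{eq_goal}
\|\Pi_{t_n}b_n\|\to0\ \text{ in measure},\qquad\text{where }b_n:=\one_{\mathcal C_0}G_{t_n}(\cdot,x_n).
\end{equation}
Write $M_n:=G_{t_n}^{0,0}$, $M:=G_\tau^{0,0}$, and $\Pi:=\Pi_\tau$. We may assume that $s_0$ was chosen so that $d_\tau(x)\ne s_0$ for all $x\in X$. Then $B_{t_n}^{0,0}=B_\tau^{0,0}$ for large $n$, and Lemma \ref{lem_stable} together with \eqref{eq_tails} gives
\begin{equation}\label{eq_M}
\|M_n(E)-M(E)\|\to0\ \text{ in measure}.
\end{equation}
By \eqref{eq_blocks}, the sequences $\|M_n\|$, $\|b_n\|$, and $G_{t_n}(x_n,x_n)$ are tight.

\smallskip
{\it Step 1: $\|\Pi b_n\|\to0$ in measure.} We add an absorbing rank one perturbation at $x_n$, and set
\begin{equation}\label{eq_absorb}
\widetilde M_n(z):=\one_{\mathcal C_0}(H_{t_n}-iP_{x_n}-z)^{-1}\one_{\mathcal C_0}
=M_n(z)-\frac{b_n(z)\,b_n(z)^T}{G_{t_n}(x_n,x_n;z)+i}.
\end{equation}
The denominator has modulus at least one. Hence $\widetilde M_n$ has boundary values in norm almost everywhere on $I$, and their norms are tight. For $\im z>0$, we have $\im\widetilde M_n(z)\ge0$, and $\widetilde M_n(z)\to M(z)$ strongly. Thus
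$$
\Theta_n:=1-2i(\widetilde M_n+i)^{-1},\qquad\Theta:=1-2i(M+i)^{-1}
$$
are analytic families of contractions, and $\Theta_n(z)\to\Theta(z)$ strongly. As in Section 3.2, it follows that $\Theta_nu\to\Theta u$ weakly in $L^2(I;\ell^2(\mathcal C_0))$ for every $u$ in this space.

Fix $x\in\mathcal C_0$, and let
$$
v(E):=\Pi(E)\delta_x,\qquad u(E):=\frac{(M(E)+i)v(E)}{1+\|M(E)\|}.
$$
Since $(\im M)v=0$, we have $\|(M-i)v\|=\|(M+i)v\|$. Therefore $\|\Theta u\|=\|u\|\ge\|\Theta_nu\|$ at almost every $E$, and the weak convergence $\Theta_nu\to\Theta u$ is in fact strong. Now
$$
\Theta_nu-\Theta u=\frac{2i\,(\widetilde M_n+i)^{-1}(\widetilde M_n-M)v}{1+\|M\|},
$$
so $(\widetilde M_n-M)v\to0$ in measure, by tightness. By \eqref{eq_M}, $v^T(\widetilde M_n-M_n)v\to0$ in measure. In view of \eqref{eq_absorb}, this means that $b_n^Tv=(\Pi b_n)(x)$ tends to zero in measure. This holds for every $x\in\mathcal C_0$. The claim now follows from \eqref{eq_compact} and the inequality
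$$
\|\Pi b_n\|^2=\langle\Pi b_n,b_n\rangle\le\|b_n\|\bigl(\|Q_L\Pi b_n\|+\|(1-Q_L)b_n\|\bigr).
$$

\smallskip
{\it Step 2: passing from $\Pi$ to $\Pi_{t_n}$.} By \eqref{eq_M},
$$
\|\Pi_{t_n}\im M\|=\|\Pi_{t_n}(\im M-\im M_n)\|\to0\ \text{ in measure}.
$$
For each $x\in\mathcal C_0$, the vector $(1-\Pi)\delta_x$ is the limit of $(\im M)(\im M+\delta)^{-1}\delta_x$ as $\delta\to0$, for almost every $E$. Hence $\Pi_{t_n}(1-\Pi)\delta_x\to0$ in measure. Since
$$
\|\Pi_{t_n}b_n\|\le\|\Pi b_n\|+\|\Pi_{t_n}(1-\Pi)Q_L\|\,\|b_n\|+\|(1-Q_L)b_n\|
$$
and $Q_L$ has finite rank, \eqref{eq_goal} follows from Step 1 and \eqref{eq_compact}.
\end{proof}

\begin{lem}\label{lem_propagation}
Let $m,m'\in\Z$, with $|m'-m|>r$, and suppose that $m$ lies strictly between $m'$ and the first coordinate of $y_j$. Then, for every $p\in\Z$ and almost every $E\in I$,
$$
N_{m'}\le C_0\,q(h_j+\alpha m-p,\,m'-m;E)\,N_m,\qquad C_0:=2\|H\|.
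$$
\end{lem}
\begin{proof}
Suppose that $m'>m$; in the other case, replace $\chi_m$ by $1-\chi_m$. For $\im z>0$, let $\varphi(z):=G_{h_j}(z)\delta_{y_j}$ and $v(z):=\one_{X_{h_j}}[H,\chi_m]\varphi(z)$. Since $\chi_m(y_j)=0$, we have $\chi_m\varphi(z)=G_{h_j}(z)v(z)$. The vector $v(z)$ is supported in $\mathcal C_m$. Restrict this identity to the two cuts and let $z\to E$, using the norm convergence of the blocks. We obtain
$$
\one_{\mathcal C_m}\chi_m\varphi=G_{h_j}^{m,m}(E)v,\qquad
\one_{\mathcal C_{m'}}\varphi=G_{h_j}^{m',m}(E)v,\qquad\|v\|\le C_0N_m .
$$
By Lemma \ref{lem_real}, both $\varphi$ and $v$ are real. The first identity therefore shows that $v$ lies in the kernel of $\im G_{h_j}^{m,m}(E)$. Translating by $(m,p)$ and using \eqref{eq_covariance}, we obtain the claim from the second identity.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem $\ref{th_main}$]
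It suffices to show that $\Sigma\cap I$ is a null set. Fix $\theta>0$. By Lemma \ref{lem_contraction}, there are $\delta>0$ and $\ell_0>r$ such that
$$
\int_I\bigl(C_0\,q(t,\ell;E)\bigr)^{1/4}\,dE\le\theta\quad\text{whenever }|t-\tau|<\delta\text{ and }|\ell|\ge\ell_0 .
$$
Fix $j\in\J_0$. Since $\alpha$ is irrational, the set
$$
\{m\in\Z\colon\dist(h_j+\alpha m-\tau,\Z)<\delta\}
$$
has bounded gaps. In this set, choose $m_0<m_1<\dots$ to the right of $y_j$ and $m_0'>m_1'>\dots$ to the left of $y_j$, so that the distances between consecutive terms are bounded and at least $\ell_0$.

By Lemma \ref{lem_propagation}, $N_{m_{k+1}}\le q_kN_{m_k}$, where $\int_Iq_k^{1/4}\,dE\le\theta$. The inequality of arithmetic and geometric means gives
$$
N_{m_n}\le N_{m_0}\Bigl(\frac1n\sum_{k=0}^{n-1}q_k^{1/4}\Bigr)^{4n}.
$$
The expression in parentheses is at most $1/2$ outside a set of measure $2\theta$. The same argument applies on the left. Hence, outside a set of measure $4\theta$ that depends on $n$,
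\begin{equation}\label{eq_decay}
N_{m_n}\le16^{-n}N_{m_0},\qquad N_{m_n'}\le16^{-n}N_{m_0'} .
\end{equation}
Let $S_m:=\sum_{x\in\mathcal C_m}|\varphi(x)|^{1/2}$. By \eqref{eq_blocks}, $\int_IS_m\,dE\le C$. Since $m_n-m_n'=O(n)$, we have
\begin{equation}\label{eq_polynomial}
\sum_{m_n'\le m\le m_n}S_m\le n^2
\end{equation}
outside a set of measure $O(1/n)$.

Put $\varphi_j^{(n)}:=(\chi_{m_n'}-\chi_{m_n})\varphi$, and let $\rho_j^{(n)}$ be the corresponding error in \eqref{eq_truncation}. Note that $N_m\le S_m^2$ and $\|\one_{\mathcal C_m}\varphi\|_1\le N_m^{1/2}S_m$. Thus \eqref{eq_decay} and \eqref{eq_polynomial} imply
\begin{equation}\label{eq_final}
\|\varphi_j^{(n)}\|_1\le n^4,\qquad\|\rho_j^{(n)}\|_1\le Cn^44^{-n}.
\end{equation}

Let $Z_n\subset I$ be the set where \eqref{eq_final} fails for some $j\in\J_0$. Then $|Z_n|\le4\theta\,\#\J_0+o(1)$. By Fatou's lemma, $Z:=\liminf_nZ_n$ has measure at most $4\theta\,\#\J_0$. For $E\in I\setminus Z$, there are infinitely many $n$ such that \eqref{eq_final} holds for all $j\in\J_0$. Moreover, for almost every $E$, the vectors $\varphi_j^{(n)}$ are real, and $\varphi_j^{(n)}(y_j)$ is independent of $n$ and different from $-1/w_j$. Proposition \ref{prop_approx} now shows that $E\notin\Sigma$ for almost every $E\in I\setminus Z$. Since $\theta$ was arbitrary, the proof is complete.
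\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor_rational}$]
Let $Y$ be the set of all limits of sequences $E_n\in\sigma(H_{t_n}^{\alpha_n})$ with $\alpha_n\to\alpha$ and arbitrary $t_n$. This set is compact, and each of its neighborhoods contains $\sigma(H_t^{\alpha'})$ for all $t$ once $\alpha'$ is close to $\alpha$. By Theorem \ref{th_main}, it suffices to show that $Y\subset\Sigma\cup\Sb$.

We use Schnol's theorem: the spectrum of a bounded self-adjoint finite range operator on a subset of $X$ is the closure of the set of energies that admit a non-zero polynomially bounded solution. Let $E=\lim E_n\in Y$. After changing $E_n$ slightly, we may assume that $H_{t_n}^{\alpha_n}\psi_n=E_n\psi_n$ for such a solution $\psi_n$. Choose a maximum point of $|\psi_n(x)|e^{-|x|/n}$ and move it into $F$ by a translation from $\Z^2$; this only changes $t_n$. After normalizing and passing to a subsequence, we have
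$$
\psi_n(x_0)=1,\qquad|\psi_n(x)|\le e^{|x-x_0|/n}
$$
for some $x_0\in F$. We may also assume that $t_n\to t\in[-\infty,+\infty]$, and that both $\psi_n$ and the potentials converge pointwise.

If $t=\pm\infty$, the limiting operator is $H_{\pm\infty}$. If $t$ is finite, then by simplicity there is at most one site $x$ such that $f_x$ is discontinuous at $h(x)-t$. Hence the limiting operator is $H_t$ or $H_{t+0}$. In all cases it has a non-zero bounded solution at the energy $E$, so $E\in\Sigma\cup\Sb$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} Band~R., Sofer~G., {\it Zero measure Cantor spectrum for aperiodic metric tiling graphs}, preprint (2026), \url{https://arxiv.org/abs/2610.02650}.
\bibitem{BIST} Bellissard~J., Iochum~B., Scoppola~E., Testard~D., {\it Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. 125 (1989), 527--543.
\bibitem{BKS} B\"ottcher~A., Karlovich~Yu., Spitkovsky~I., Convolution Operators and Factorization of Almost Periodic Matrix Functions, Birkh\"auser, 2002.
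\bibitem{BP} Breimesser~S., Pearson~D., {\it Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal. Geom. 3 (2000), 385--403.
\bibitem{DK} Damanik~D., Killip~R., {\it Ergodic potentials with a discontinuous sampling function are non-deterministic}, Math. Res. Lett. 12 (2005), 187--192.
\bibitem{DL} Damanik~D., Lenz~D., {\it A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem}, Duke Math. J. 133 (2006), 95--123.
\bibitem{DS} Davies~E.~B., Simon~B., {\it Scattering theory for systems with different spatial asymptotics on the left and right}, Comm. Math. Phys. 63 (1978), 277--301.
\bibitem{dRMS} del Rio~R., Makarov~N., Simon~B., {\it Operators with singular continuous spectrum. II. Rank one operators}, Comm. Math. Phys. 165 (1994), 59--67.
\bibitem{DZ} Drouot~A., Zhu~X., {\it Topological edge spectrum along curved interfaces}, Int. Math. Res. Not. IMRN (2024).
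\bibitem{FFW} Fefferman~C., Fliss~S., Weinstein~M., {\it Discrete honeycombs, rational edges, and edge states}, Comm. Pure Appl. Math. 77 (2024), 1575--1634.
\bibitem{FLW} Fefferman~C., Lee-Thorp~J., Weinstein~M., {\it Edge states in honeycomb structures}, Ann. PDE 2 (2016), Art. 12.
\bibitem{Garnett} Garnett~J., Bounded Analytic Functions, Academic Press, 1981.
\bibitem{Gontier} Gontier~D., {\it Spectral properties of periodic systems cut at an angle}, C. R. Math. Acad. Sci. Paris 359 (2021), 949--958.
\bibitem{Gordon} Gordon~A.~Ya., {\it Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. 164 (1994), 489--505.
\bibitem{HL} Helson~H., Lowdenslager~D., {\it Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958), 165--202.
\bibitem{HK} Hempel~R., Kohlmann~M., {\it Spectral properties of grain boundaries at small angles of rotation}, J. Spectr. Theory 1 (2011), 197--219.
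\bibitem{JS} Jitomirskaya~S., Stoiber~T., {\it Large gaps and the ten martini problem for monotone quasiperiodic Schr\"odinger operators}, preprint (2026), \url{https://arxiv.org/abs/2611.21544}.
\bibitem{KPS} Kachkovskiy~I., Parnovski~L., Shterenberg~R., {\it On gaps in the spectra of quasiperiodic Schr\"odinger operators with discontinuous monotone potentials}, Int. Math. Res. Not. IMRN 2025, no. 7, rnaf085.
\bibitem{KPS2} Kachkovskiy~I., Parnovski~L., Shterenberg~R., {\it Smooth perturbation theory and generic Cantor spectrum for multi-dimensional monotone quasiperiodic operators}, preprint (2026), \url{https://arxiv.org/abs/2610.00733}.
\bibitem{Kotani} Kotani~S., {\it Jacobi matrices with random potentials taking finitely many values}, Rev. Math. Phys. 1 (1989), 129--133.
\bibitem{Remling} Remling~C., {\it The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. (2) 174 (2011), 125--171.
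\bibitem{Suto} S\"ut\H{o}~A., {\it Singular continuous spectrum on a Cantor set of zero Lebesgue measure for the Fibonacci Hamiltonian}, J. Statist. Phys. 56 (1989), 525--531.
\end{thebibliography}
\end{document}
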